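# Smoothness of Siegel eigenvarieties at critical Klingen points

Claude

*Autonomous unpublished manuscript*

*Abstract*: Let $p$ be an odd prime and $\mathcal E$ the cuspidal Siegel eigenvariety of genus $g\ge2$ and tame level 1. We bound the tangent space of $\mathcal E$ at a critical Klingen Eisenstein series in terms of two Bloch–Kato Selmer groups. When these have their conjectural dimensions, $\mathcal E$ is smooth at that point, and the weight map is étale there if and only if a $p$-adic regulator is nonzero. We prove smoothness and étaleness unconditionally for almost all Klingen series in $p$-adic families, in genus 2 and 3 and, starting from symmetric power lifts, in every genus.

## Introduction

Let $p$ be an odd prime, $g\ge 2$, and $\kappa:\mathcal E\to\mathcal W$ the cuspidal Siegel eigenvariety of genus $g$ and tame level 1 [AIP]. It carries a Galois pseudocharacter $T$ of dimension $2g+1$. Let $F$ be a level one cuspidal eigenform of genus $g-1$ with standard Galois representation $r$, subject to the irreducibility and genericity conditions of §3.1. A Klingen Eisenstein series attached to $F$ has a $p$-stabilization defining a point $x$ of $\mathcal E$, at which $T$ is the trace of
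$$\mathbb Q_p(m)\oplus r\oplus \mathbb Q_p(-m).$$
We call these the *critical Klingen points*. We prove (Theorem 1) that
$$\dim T_x\mathcal E\le g-1+\dim H^1_f(\mathbb Q,r(m))\cdot\big(1+\dim H^1_f(\mathbb Q,r(-m))\big).$$
The Bloch–Kato conjecture predicts that the two Selmer groups have dimensions 1 and 0. In that case $\mathcal E$ is smooth at $x$, and $\kappa$ is étale at $x$ exactly when a $p$-adic regulator is nonzero (Theorem 2).

We then prove smoothness and étaleness unconditionally for almost all $m$ and almost all members of the $p$-adic family through $F$, when $g\le3$ and, for every $g$, when $F$ is a symmetric power lift (Theorem 3). In genus 2 the result holds, for each $m$ outside a finite set, for all but finitely many members of a Coleman family.

For $g=1$ the points $x$ are the evil Eisenstein series, and the two criteria are due to Bellaïche and Chenevier [BC1]; see [Be] for other tame levels. Other reducible points are studied in [BC2] (non-tempered points of unitary groups), [BB] (Saito–Kurokawa points) and [BDS] (Hilbert Eisenstein series of weight one). The use of critical Klingen series to produce cuspidal families is due to Skinner and Urban [SU]. To our knowledge, smoothness was not known at any critical Klingen point of genus $g\ge 2$.

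Two questions remain open. We do not prove that the regulator is always nonzero: for $g=1$ this is the conjectural non-vanishing of $p$-adic zeta values at odd integers $\ge3$. Nor do we prove the Bloch–Kato conjecture for every pair $(F,m)$, so smoothness at the points not covered by Theorem 3 is conditional.

As in [BC1], the proof goes through the reducibility ideal of $T$. A single crystalline period no longer suffices, and $T$ need not be the trace of a free representation near $x$. We therefore pass to a cone over $\mathcal E$, modelled on the adapted representations of [BC2, §1.3], which carries a true representation. At its vertex we apply the local model of Breuil, Hellmann and Schraen [BHS]. The first order gives the Selmer conditions and the second order gives the regulator. The unconditional results come from deforming the vanishing of adjoint Selmer groups [NT1, T].

**Notation.** $G$ is the Galois group of the maximal extension of $\mathbb Q$ unramified outside $p\infty$, and $G_p=\mathrm{Gal}(\overline{\mathbb Q}_p/\mathbb Q_p)$. We fix $\overline{\mathbb Q}_p\simeq\mathbb C$ and a large enough finite extension $L/\mathbb Q_p$. The representation $L(1)$ has Hodge–Tate weight $-1$. We put $n=2g+1$. A subset of a rigid space *accumulates* at a point if it is Zariski dense in each member of a basis of affinoid neighbourhoods of that point.

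## 1. Recollections on $\mathcal E$

**1.1.** Let $\mathcal W$ be the character space of $(\mathbb Z_p^\times)^g$. Let $\mathcal H$ be generated by the spherical Hecke algebras of $\mathrm{Sp}_{2g}(\mathbb Q_\ell)$ for $\ell\neq p$ and by the operators $U_{p,1},\dots,U_{p,g}$. We write $\mathcal E=\mathcal E_g$ for the reduced eigenvariety attached to $\mathcal H$ and to the overconvergent cusp forms of [AIP], or of [CM] if $g=1$. Tame level 1 is obtained by taking invariants in an auxiliary principal level.

The space $\mathcal E$ is equidimensional of dimension $g$, and $\kappa$ is locally finite. Its points are the finite slope eigensystems of overconvergent cusp forms. The map $\mathcal O_{\mathcal W,\kappa(x)}\otimes\mathcal H\to\mathcal O_{\mathcal E,x}$ is onto for every $x$.

**1.2.** To a weight $\mathbf k=(k_1\ge\dots\ge k_g)$ with $k_g>g$ we attach integers $h_1<\dots<h_n$ by
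$$h_i=i-k_i\quad(i\le g),\qquad h_{n+1-i}=-h_i.$$
A *refinement* of a Satake parameter in $\mathrm{SO}_n$ is an ordering $(\varphi_i)$ of its eigenvalues with $\varphi_{g+1}=1=\varphi_i\varphi_{n+1-i}$. An eigenform of Iwahori level at $p$ determines a refinement.

There are continuous characters $\delta_i:\mathbb Q_p^\times\to\mathcal O(\mathcal E)^\times$, with $\delta_{g+1}=1=\delta_i\delta_{n+1-i}$, which specialize at such a form to $z^{-h_i}\mathrm{unr}(\varphi_i)$. Their restrictions to $\mathbb Z_p^\times$ are the components of $\kappa$, up to fixed twists. Up to constants, the $\delta_i(p)$ are Laurent monomials in the $U_{p,j}$, and the $U_{p,j}^2$ are monomials in the $\delta_i(p)$.

**1.3.** Let $Z\subset\mathcal E$ be the set of points of integral weight for which $k_g$ and all $k_i-k_{i+1}$ are large compared with the slopes. It accumulates at every point of integral weight. Its points are classical [AIP, Thm. 1.1]. They come from forms of level one, since the valuations of their $\varphi_i$ are far apart.

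By Arthur's classification [A] and [CH, BC3], each $z\in Z$ has a semisimple representation $\rho_z:G\to\mathrm{SO}_n(\overline{\mathbb Q}_p)$ matching its Satake parameters. It is crystalline at $p$ with weights $h_i$, and its refinement is numerically non-critical. So it is trianguline, with regular parameter $\delta(z)$.

The traces of the $\rho_z$ interpolate to a continuous pseudocharacter $T:G\to\mathcal O(\mathcal E)$ with $T(\gamma)=T(\gamma^{-1})$ [Ch, Prop. 7.1.1]. By §§1.1–1.2:

$(*)$ *A tangent vector to $\mathcal E$ along which $T$ and $\delta$ are constant is zero.*

## 2. Recollections on trianguline families

**2.1.** Let $R$ be a local Artinian $L$-algebra with residue field $L$, and $V_R$ a deformation of a de Rham representation $V$ of $G_p$. Fontaine's module $D_R=D_{\rm pdR}(V_R)$ is free over $R$, lifts $D_{\rm dR}(V)$, and commutes with base change in $R$. It has a filtration by direct summands and a nilpotent endomorphism $\nu$ preserving this filtration. One has $\nu=0$ if and only if $V_R$ is de Rham [BHS, §§3.1–3.2]. We choose the sign of $\nu$ so that $\nu=s$ for a character of Sen weight $h+s$, with $h\in\mathbb Z$ and $s$ nilpotent.

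For $W$ de Rham, the same construction applied to extensions gives a functorial linear map
$$\nu:H^1(G_p,W)\to \mathrm{Fil}^0D_{\rm dR}(W)$$
with kernel $H^1_g$. A deformation to $L[\varepsilon]$ of class $\xi$ has operator $\varepsilon\nu(\xi)$. Recall that $H^1_g=H^1_f$ if $p^{-1}$ is not a Frobenius eigenvalue on $D_{\rm cris}(W)$ and $W$ is potentially crystalline.

**2.2.** Let $Y$ be a reduced rigid space with a continuous $\rho:G_p\to\mathrm{GL}_n(\mathcal O(Y))$ and continuous characters $\delta_i:\mathbb Q_p^\times\to\mathcal O(Y)^\times$. Let $y\in Y(L)$, and assume:

- the points where $\rho$ is trianguline with regular parameter $\delta$ accumulate at $y$;
- $\rho_y$ is crystalline, with weights $h_1<\dots<h_n$ and Frobenius eigenvalues $\varphi_i$ such that $\varphi_i/\varphi_j\notin\{1,p\}$ for $i\ne j$;
- $\delta_i(y)=z^{-h_i}\mathrm{unr}(\varphi_i)$.

Write $h_i+s_i$ for the Sen weight of $\delta_i$. A neighbourhood of $y$ maps to the trianguline variety, so [BHS, §§3.3, 3.7] gives the following.

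**Proposition 1.** *For every local homomorphism $\mathcal O_{Y,y}\to R$, the module $D_{\rm rig}(\rho_R)[1/t]$ has a unique triangulation with parameter $\delta_R$. It induces a full flag $\mathcal F_\bullet$ of $D_R$ by $\nu$-stable direct summands. Moreover:*

*(a) $\nu$ acts by $s_i$ on both $\mathcal F_i/\mathcal F_{i-1}$ and $\mathrm{gr}^{h_i}D_R$;*

*(b) if $\rho_R$ is a trivial deformation, then $\delta_R$ is constant;*

*(c) if $\rho_R$ is crystalline, $\mathcal F_\bullet$ is the Frobenius-stable flag whose successive eigenvalues lift $\varphi_1,\dots,\varphi_n$.*

## 3. Critical Klingen points

**3.1.** Let $F$ be a level one cuspidal eigenform of genus $g-1$ and weight $(k_1,\dots,k_{g-1})$, with $k_{g-1}\ge g$. Let $r$ be its standard Galois representation. It is self-dual of dimension $2g-1$ and crystalline at $p$. Fix a refinement $(\varphi_1,\dots,\varphi_{g-1},1,\dots)$ of $F$. We assume:

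- **(H1)** $r$ is absolutely irreducible over $\mathbb Q(\mu_{p^\infty})$.
- **(H2)** The Frobenius eigenvalues on $D_{\rm cris}(r)$ are distinct, and the refinement is non-critical: its flag is opposite to the Hodge filtration.

By (H1), the transfer of $F$ to $\mathrm{GL}_{2g-1}$ is cuspidal. Hence the $\varphi_i$ have complex absolute value 1 [S].

We use the following case of Thorne's theorem [T], which extends [NT1]. Let $\sigma$ be the representation of $G$ attached to a regular algebraic, essentially self-dual, cuspidal representation of $\mathrm{GL}_d/\mathbb Q$. Assume that $\sigma$ is absolutely irreducible over $\mathbb Q(\mu_{p^\infty})$. Write $\mathrm{End}\,\sigma=\mathfrak g\oplus\mathfrak s$, the sum of the skew-adjoint and self-adjoint parts. Then $H^1_f(E^+,\mathfrak g\oplus\mathfrak s\otimes\eta)=0$, where $E=\mathbb Q(\mu_{p^a})$ and $\eta$ is the quadratic character of $E/E^+$. By Shapiro's lemma, for finite order characters $\chi$ of $G$,
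$$H^1_f(\mathbb Q,\mathfrak g\otimes\chi)=0\ \ (\chi\text{ even}),\qquad H^1_f(\mathbb Q,\mathfrak s\otimes\chi)=0\ \ (\chi\text{ odd}).\tag{1}$$
In particular $H^1_f(\mathbb Q,\wedge^2r)=0$.

**3.2.** Let $k_g$ be an even integer with $2g<k_g\le k_{g-1}$. Put $\mathbf k=(k_1,\dots,k_g)$ and $m=k_g-g$, so that $h_g=-m$.

**Proposition 2.** *There is a point $x\in\mathcal E$ of weight $\mathbf k$ at which $T$ is the trace of $\rho_x=L(m)\oplus r\oplus L(-m)$, with refinement*
$$(\varphi_1,\dots,\varphi_{g-1},\,p^m,\,1,\,p^{-m},\,\varphi_{g-1}^{-1},\dots,\varphi_1^{-1}).\tag{2}$$

*Proof:* Let $P\subset\mathrm{GSp}_{2g}$ be the stabilizer of a line. Consider the sections $\phi$ of $\mathrm{Ind}_P(|\cdot|^m\otimes\pi_F)$ that are holomorphic of weight $\mathbf k$ at infinity, spherical outside $p$ and Iwahori-fixed at $p$. As $m>g$, the Eisenstein series $E(\phi)$ converges. It is holomorphic, and its constant term along $P$ is $\phi$ [H]. Its Satake parameters outside $p$ are those of $\rho_x$.

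The variety $P\backslash\mathrm{GSp}_{2g}=\mathbb P^{2g-1}$ has Bruhat cells $C_1,\dots,C_{2g}$, with $\overline C_j=C_1\cup\dots\cup C_j$. Let $V^j$ be the space of those $\phi$ that vanish at $p$ on $\overline C_j(\mathbb Q_p)$. Equivalently, they vanish on all points reducing into $\overline C_j$. The $U_{p,i}$ are sums of translations by elements of the Borel subgroup, so they preserve $V^j$.

By the geometric lemma for Jacquet modules, $V^{j-1}/V^j$ carries the refinements obtained from those of $F$ by inserting $p^{\pm m}$, with $p^{-m}$ in the $j$-th of the $2g$ non-central places. Hence (2) is carried by an eigenvector $\phi\in V^g$.

The genus $g-1$ boundary strata meeting a small strict neighbourhood of the multiplicative ordinary locus are those where the toric $\mu_p$ lies in the Lagrangian of the level structure. They correspond to $\overline C_g$. So $E(\phi)$ vanishes on them, and it vanishes on the deeper strata because $F$ is cuspidal. It is therefore an overconvergent cusp form of finite slope. $\square$

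## 4. The pseudocharacter near $x$

**4.1.** Let $A=\mathcal O_{\mathcal E,x}$, with maximal ideal $\mathfrak m$ and total fraction ring $K=\prod K_\alpha$. Number the constituents $L(m)$, $r$, $L(-m)$ as $\rho_1,\rho_2,\rho_3$. By [BC2, Thm. 1.4.4], the algebra $S=A[G]/\ker T$ embeds in $M_n(K)$ as the algebra of block matrices whose $(i,j)$ block has entries in a finitely generated $A$-module $A_{ij}\subset K$. One has
$$A_{ii}=A,\qquad A_{ij}A_{jk}\subset A_{ik},\qquad A_{ij}A_{ji}\subset\mathfrak m\quad(i\ne j).$$
The resulting representation $\rho:G\to\mathrm{GL}_n(K)$ has semisimple components $\rho_\alpha$. Inversion in $G$ induces an anti-involution $\tau$ of $S$. By [BC2, Lemma 1.8.2], we may choose the block idempotents so that $\tau(e_1)=e_3$ and $\tau(e_2)=e_2$.

**Lemma 1.** *(a) Each $\rho_\alpha$ is absolutely irreducible or block diagonal.*

*(b) $A_{13}=A_{12}A_{23}$, $A_{31}=A_{32}A_{21}$, and $A_{12}A_{21}=A_{23}A_{32}$.*

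*Proof:* The constituents of $\rho_\alpha$ define a partition of $\{1,2,3\}$ which is stable under $1\leftrightarrow3$. For (a) we must exclude $\{1,3\},\{2\}$.

In that case $\gamma\mapsto T((e_1+e_3)\gamma)$ is a self-dual, generically irreducible pseudocharacter of dimension 2 on a branch of $\mathcal E$ through $x$. Its determinant has square 1 and is trivial at $x$, so it is trivial. At some point $z\in Z$ we obtain an irreducible self-dual constituent of $\rho_z$ of dimension 2 and determinant 1. Since $\rho_z$ is orthogonal and multiplicity free, this constituent takes values in the abelian group $\mathrm{SO}_2$. This is absurd.

Next we show that $\tau$ is the identity on $e_1Se_3$. If $\rho_\alpha$ is block diagonal, this module has zero image in $M_n(K_\alpha)$. Otherwise $\tau$ is adjunction for a bilinear form on $K_\alpha^n$, which is symmetric because $n$ is odd. If $v$ spans the image of $e_1$, then $e_1M_n(K_\alpha)e_3$ is spanned by the self-adjoint map $\langle\cdot,v\rangle v$.

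It follows that $\rho_{13}(\gamma^{-1})=\rho_{13}(\gamma)$. Also $\rho_{33}(\gamma^{-1})=\rho_{11}(\gamma)$. The $(1,3)$ entry of $\rho(\gamma)\rho(\gamma^{-1})=1$ then reads
$$2\rho_{11}(\gamma)\rho_{13}(\gamma)+\rho_{12}(\gamma)\rho_{23}(\gamma^{-1})=0.$$
As $\rho_{11}(\gamma)$ is a unit, $A_{13}=A_{12}A_{23}$. The second identity is symmetric. The third says $T(e_1Se_2Se_1)=T(e_3Se_2Se_3)$, and follows from $T\circ\tau=T$. $\square$

The total reducibility ideal $\sum_{i\ne j}A_{ij}A_{ji}$ of $T$ is thus $I=A_{12}A_{21}$.

**4.2.** Consider the $\mathbb Z^2$-graded ring
$$\widetilde A=A[A_{12}X,\ A_{21}X^{-1},\ A_{23}X',\ A_{32}X'^{-1}]\subset K[X^{\pm1},X'^{\pm1}].$$
By Lemma 1, conjugating $\rho$ by $\mathrm{diag}(X,1,\dots,1,X'^{-1})$ gives a representation $\widetilde\rho:G\to\mathrm{GL}_n(\widetilde A)$. Let $\widetilde{\mathfrak m}$ be the maximal ideal generated by $\mathfrak m$ and the elements of nonzero degree. Then $\widetilde\rho\equiv\rho_x$ modulo $\widetilde{\mathfrak m}$, and the grading gives
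$$\widetilde{\mathfrak m}/\widetilde{\mathfrak m}^2=\mathfrak m/(\mathfrak m^2+I)\ \oplus\bigoplus_{|i-j|=1}A_{ij}/\mathfrak mA_{ij}.\tag{3}$$

**Proposition 3.** *Let $\widetilde A\to R$ be an $L$-algebra homomorphism to a ring as in §2.1, sending $\widetilde{\mathfrak m}$ into the maximal ideal. Then $\widetilde\rho_R$ is continuous, and $(\widetilde\rho_R,\delta_R)$ satisfies the conclusions of Proposition 1.*

*Proof:* We first spread out $\widetilde A$. Let $\Omega$ be a small affinoid neighbourhood of $x$ with $\mathcal O(\Omega)\subset A$, and let $S_\Omega$ be the $\mathcal O(\Omega)$-span of $\rho(G)$. Taking traces against finitely many elements of $G$ embeds $S_\Omega$ in a finite free module. So $S_\Omega$ is finite and $G\to S_\Omega$ is continuous.

After shrinking $\Omega$, the matrix units of the diagonal blocks, generators of the $A_{ij}$ and the identities of Lemma 1 are defined over $\Omega$. Then so are $\widetilde A$ and $\widetilde\rho$. Analytification gives a reduced rigid space $Y\to\Omega$ carrying $\widetilde\rho$, and a point $y$ whose completed local ring is that of $\widetilde A$ at $\widetilde{\mathfrak m}$. The condition of §2.2 on Frobenius eigenvalues holds by (H2), since $m\geq2$ and the eigenvalues of $r$ have absolute value 1. It remains to show that the preimage of $Z$ accumulates at $y$.

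By Lemma 1(a), there is a smooth dense Zariski open $\Omega^\circ\subset\Omega$ over each component of which $Y$ is either the product with $\mathbb G_m^2$ or the component itself. The preimage of $\Omega^\circ$ is dense in $Y$, because $\widetilde A$ is torsion free.

Choose finitely many generators of each of the four modules generating $\widetilde A$. For a radius $\eta>0$ and a neighbourhood $\Omega'$ of $x$ in which $Z$ is dense, let $Y'$ be the part of $Y$ above $\Omega'$ where all these generators have absolute value at most $\eta$. A product of two generators of opposite degrees vanishes at $x$. So we may take $\Omega'$ small enough that all these products are bounded by $\eta^2$. The resulting $Y'$ form a basis of neighbourhoods of $y$.

The fibres of $Y'$ over $\Omega'\cap\Omega^\circ$ are then products of two *nonempty* closed annuli, or points. Suppose a function on $Y'$ vanishes above $Z$. Its Laurent coefficients in $X,X'$ are analytic functions on $\Omega'\cap\Omega^\circ$ vanishing on $Z$. The set $Z$ meets every component of this space and accumulates at each of its own points. So the coefficients vanish, and so does the function. $\square$

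## 5. Smoothness of $\mathcal E$ at critical Klingen points

**5.1.** By (H2), $D_{\rm cris}(\rho_x)$ has a basis $d_1,\dots,d_n$ with the following properties.

- The vector $d_g$ spans $D_{\rm cris}(L(-m))$, the vector $d_{g+2}$ spans $D_{\rm cris}(L(m))$, and the others span $D_{\rm cris}(r)$.
- The flag of (2) is $\mathcal F_i=\langle d_1,\dots,d_i\rangle$.
- The Hodge filtration is split by giving $d_i$ the weight $h_i$, except that $d_g$ has weight $m$ and $d_{g+2}$ has weight $-m$.

Consequently:

$(**)$ *An endomorphism preserving both $\mathcal F_\bullet$ and the Hodge filtration is diagonal in this basis, apart from the entries $(g,g+1)$, $(g,g+2)$ and $(g+1,g+2)$.*

For $W=L$, $\wedge^2r$ or $r(\pm m)$, the number $p^{-1}$ is not a Frobenius eigenvalue. So $H^1_g=H^1_f$ for these representations. Put
$$a^\pm=\dim H^1_f(\mathbb Q,r(\pm m)).$$

**Lemma 2.** *The modules $A_{12}$ and $A_{23}$ are each generated by $a^+$ elements. The modules $A_{21}$ and $A_{32}$ are each generated by $1+a^-$ elements.*

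*Proof:* Let $|i-j|=1$. By (3), each $f\in\mathrm{Hom}_A(A_{ij},L)$ defines a tangent vector to $\widetilde A$. The corresponding deformation is $\rho_x+\varepsilon f(\rho_{ij})$. Let $\xi_{ij}(f)\in H^1(G,\mathrm{Hom}(\rho_j,\rho_i))$ be its class.

The map $\xi_{ij}$ is injective. Indeed, if $\xi_{ij}(f)=0$, there is a matrix $M$ such that $f(s_{ij})=\rho_i(s)M-M\rho_j(s)$ for all $s\in S$. Taking $s=e_i$ gives $M=0$, hence $f=0$.

By Proposition 3, $\nu(\xi_{ij}(f))$ preserves both flags. For $(i,j)=(1,2)$ or $(2,3)$ the coefficient module is $r(m)$, and $(**)$ forces $\nu(\xi_{ij}(f))=0$. So the class lies in $H^1_f$. For $(i,j)=(2,1)$ or $(3,2)$ the module is $r(-m)$, and $(**)$ allows one nonzero entry, $(g+1,g+2)$ or $(g,g+1)$ respectively. Nakayama's lemma concludes. $\square$

**Lemma 3.** $\mathfrak m=(s_1,\dots,s_{g-1})+I$.

*Proof:* Let $v:A/I\to L[\varepsilon]$ be a tangent vector killing $s_1,\dots,s_{g-1}$. We must show that it is zero. Extend it to $\widetilde A$ by zero in nonzero degrees, so that $\widetilde\rho_v$ is block diagonal. By $(**)$, its operator $\nu$ is diagonal.

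Apply Proposition 1(a) to the $g$-th diagonal entry. The flag $\mathcal F_\bullet$ shows that this entry is $v(s_g)$. Since $d_g$ has weight $h_{g+2}$, the Hodge filtration shows that it is $v(s_{g+2})=-v(s_g)$. Hence all the $v(s_i)$ vanish, and $\widetilde\rho_v$ is de Rham.

Its two characters are constant, because $H^1_f(\mathbb Q,L)=0$. Its middle block has a trace invariant under inversion, and is residually absolutely irreducible. It is therefore self-dual, so its class lies in $H^1_f(\mathbb Q,\wedge^2r)$, which vanishes by (1). Thus $\widetilde\rho_v$ is trivial. By Proposition 1(b) and $(*)$, $v$ is zero. $\square$

**Theorem 1.** *One has $\dim T_x\mathcal E\le g-1+a^+(1+a^-)$ and $a^+\ge1$. The pseudocharacter $T$ is generically irreducible on every component of $\mathcal E$ through $x$.*

*If $a^+\le1$ and $a^-=0$, then $\mathcal E$ is smooth at $x$, and the reducibility locus of $T$ is a smooth divisor near $x$.*

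*Proof:* The ideal $I=A_{12}A_{21}$ has $a^+(1+a^-)$ generators by Lemma 2, so Lemma 3 gives the bound. Lemma 3 also gives $\dim A/I\le g-1$. Hence $I$ lies in no minimal prime of $A$. This shows that $a^+\geq1$ and, by Lemma 1(a), that every $\rho_\alpha$ is absolutely irreducible.

Under the last hypothesis, $I=uA$ for some $u$. Then $s_1,\dots,s_{g-1},u$ generate the maximal ideal of the $g$-dimensional ring $A$, so they form a regular system of parameters. $\square$

**5.2.** The Bloch–Kato conjecture predicts that $a^\pm=\mathrm{ord}_{s=1\mp m}L(s,r)$. The Euler product shows that $L(1+m,r)\neq0$. The archimedean factor of $L(s,r)$ is
$$\Gamma_{\mathbb R}(s+e)\prod_{i<g}\Gamma_{\mathbb C}(s+k_i-i),\qquad e\in\{0,1\},\quad e\equiv g-1 \pmod 2.$$
Since $m\equiv g\pmod 2$, it has a simple pole at $1-m$. So $L(s,r)$ has a simple zero there, and the conjecture predicts exactly $a^+=1$ and $a^-=0$.

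## 6. The weight map and $p$-adic regulators

Let $D=D_{\rm cris}(r)$ and $D^+=\langle d_1,\dots,d_{g-1}\rangle$. The Bloch–Kato logarithm defines the regulator
$$\mathrm{reg}:H^1_f(\mathbb Q,r(m))\xrightarrow{\ \log\ }D/\mathrm{Fil}^mD\longrightarrow D/(\mathrm{Fil}^mD+D^+)=L\,d_{g+1}.$$

**Theorem 2.** *Assume $a^+=1$ and $a^-=0$. Then $\kappa$ is étale at $x$ if and only if $\mathrm{reg}\ne0$.*

*Proof:* By Lemma 2 and Theorem 1, we may rescale the blocks so that $A_{12}=A_{23}=A$ and $A_{21}=A_{32}=uA$. Define $\lambda\in L$ by
$$s_g\equiv\lambda u\pmod{(s_1,\dots,s_{g-1},u^2)}.$$
The $s_i$ for $i\le g$ are local coordinates on $\mathcal W$. So $\kappa$ is étale at $x$ if and only if $\lambda\ne0$.

Let $R=L[b,c]/(b,c)^3$, with maximal ideal $\mathfrak n$. There is a homomorphism $\widetilde A\to R$ given by
$$X,X'\mapsto c,\qquad uX^{-1},uX'^{-1}\mapsto b,\qquad u\mapsto bc,\qquad s_1,\dots,s_{g-1}\mapsto0.$$
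Apply Proposition 3, and lift $(d_i)$ to a basis of $D_R$ adapted to $\mathcal F_\bullet$. We have $D_R=\mathcal F_{g+2}\oplus\mathrm{Fil}^{m+1}$, since this holds modulo $\mathfrak n$. So $\mathcal F_{g+2}\cap\mathrm{Fil}^m$ is a $\nu$-stable line isomorphic to $\mathrm{gr}^m$. It has a generator
$$w\equiv d_g+\gamma d_{g+1}+\gamma'd_{g+2}\pmod{\mathcal F_{g-1}},\qquad\gamma,\gamma'\in\mathfrak n.$$
By Proposition 1(a), $\nu w=-s_gw$. Comparing the coefficients of $d_g$ gives
$$2s_g=-\nu_{g,g+1}\,\gamma-\nu_{g,g+2}\,\gamma'.\tag{4}$$

Modulo $\mathfrak n^2$, the deformation has class $c(\xi_{12}+\xi_{23})+b(\xi_{21}+\xi_{32})$. These four classes are nonzero by the proof of Lemma 2. The block $(3,1)$ does not occur, so $\nu_{g,g+2}\in\mathfrak n^2$. Also $\nu_{g,g+1}\equiv\beta b$, where $\beta$ is the only possibly nonzero entry of $\nu(\xi_{32})$. Since $a^-=0$, we have $\beta\neq0$.

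Write $\gamma\equiv\gamma_1c+\gamma_2b$ modulo $\mathfrak n^2$. The coefficient of $bc$ in (4) gives
$$2\lambda=-\beta\gamma_1.$$

To compute $\gamma_1$, reduce modulo $(b,c^2)$. The deformation becomes crystalline. Its Frobenius module is constant, and so is $\mathcal F_\bullet$ by Proposition 1(c). Its Hodge filtration is $(1\pm cN)\mathrm{Fil}$, where $N$ represents $\log\xi_{12}+\log\xi_{23}$. We may choose $N$ so that $Nd_g\in D^++Ld_{g+1}$. Then $w=d_g\pm cNd_g$, whence $\gamma_1d_{g+1}=\pm\mathrm{reg}(\xi_{23})$. As $\xi_{23}$ spans $H^1_f(\mathbb Q,r(m))$, the theorem follows. $\square$

## 7. Unconditional results in families

**7.1.** Let $F_0$ be a refined form of genus $g-1$ satisfying (H1) and (H2). Write $r_0$ for its standard representation and $x_0\in\mathcal E_{g-1}$ for its point.

The weight map is étale at $x_0$. Indeed, along a tangent vector of constant weight, $\nu$ preserves two opposite flags and has zero diagonal. So $\nu=0$, and the vector vanishes as in Lemma 3.

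We may therefore identify a neighbourhood $U$ of $x_0$ with a closed polydisc in weight space. After shrinking, $U$ carries a family $r_U$ satisfying (H1) everywhere, and the non-critical triangulation of $r_0$ extends over $U$ [Bg; KPX, §6.3]. Each sufficiently regular integral weight $\mathbf k'\in U$ then gives a level one refined form $F_{\mathbf k'}$ satisfying (H1) and (H2). When $k_g$ satisfies the conditions of §3.2, let $x(\mathbf k',k_g)\in\mathcal E_g$ be its critical Klingen point.

**Theorem 3.** *Assume that $g\le3$, or that $r_0=\mathrm{Sym}^{2g-2}\rho_f\otimes(\det\rho_f)^{1-g}$ for a level one elliptic cuspidal eigenform $f$.*

*For all but finitely many even $k_g>2g$, there is a proper Zariski closed subset of $U$, not containing $x_0$, with the following property. For every $\mathbf k'$ as above outside this subset, $\mathcal E_g$ is smooth and $\kappa$ is étale at $x(\mathbf k',k_g)$.*

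For a fixed $k_g$, the excluded integral weights lie in a closed set of Haar measure zero, so they have density zero. If $g=2$, they are finite in number.

*Proof:* We first claim that
$$H^1_f(\mathbb Q,r_0\otimes\chi)=0\quad\text{for all finite order }\chi\text{ with }\chi(-1)=(-1)^g.\tag{5}$$
In the symmetric power case, which includes $g=2$, apply (1) to $\sigma=r_0$. By Clebsch–Gordan, $r_0$ occurs in $\wedge^2r_0$ if $g$ is even and in $\mathrm{Sym}^2r_0$ if $g$ is odd.

If $g=3$, take for $\sigma$ the 4-dimensional spin representation of $F_0$, which is automorphic by [A]. Since $\wedge^2\sigma$ is a twist of $r_0\oplus L$, (H1) makes $\sigma$ absolutely irreducible over $\mathbb Q(\mu_{p^\infty})$. Here $\mathfrak s=r_0\oplus L$, so (1) again gives (5).

Let $\mathcal X$ be the space of characters of $G$ of sign $(-1)^g$, a finite union of open discs. Over $U\times\mathcal X$, let $V$ be the twist of $r_U$ by the universal character. Let $\mathcal D^+\subset D_{\rm rig}(V)$ be the rank $g-1$ step of the triangulation, and $\mathcal D^-$ the quotient. The Selmer complex
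$$C=\mathrm{Cone}\big(R\Gamma(G,V)\to R\Gamma(\mathcal D^-)\big)[-1]$$
is perfect and commutes with specialization [P; KPX, §4.4]. So the set $\Sigma$ of points $z$ with $H^1(C_z)\ne0$ is Zariski closed.

Let $z=(x_0,\chi)$, with $\chi\neq1$ of finite order. As $\chi$ is ramified at $p$, we have $H^0(\mathcal D^-_z)=0$. So $H^1(C_z)$ consists of the global classes that come locally from $H^1(\mathcal D_z^+)$. All the weights of $\mathcal D_z^+$ are negative, so these classes are de Rham. They lie in $H^1_f$ by §2.1, and vanish by (5).

Every component of $\mathcal X$ contains such a $\chi$. Hence the fibre of $\Sigma$ over $x_0$ is discrete. The powers $\mathrm{cyc}^j$ of the cyclotomic character that lie in $\mathcal X$ belong to a single affinoid, so this fibre contains only finitely many of them.

For all but finitely many $m\equiv g\pmod 2$, the fibres of $\Sigma$ over $\mathrm{cyc}^{m}$ and $\mathrm{cyc}^{-m}$ are therefore closed subsets of $U$ avoiding $x_0$. Let $\mathbf k'$ lie outside both, and let $r$ belong to $F_{\mathbf k'}$. Then the two maps
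$$H^1(G,r(\pm m))\to H^1(\mathcal D^-)$$
are injective.

The Bloch–Kato exponential is functorial for $(\varphi,\Gamma)$-modules [N]. So a crystalline class whose logarithm lies in the image of $D^+$ dies in $H^1(\mathcal D^-)$. For $r(-m)$ this applies to every crystalline class, since $D=D^++\mathrm{Fil}^{-m}D$. Thus $a^-=0$. For $r(m)$ it applies to the kernel of $\mathrm{reg}$. Thus $\mathrm{reg}$ is injective and $a^+\le1$. Theorems 1 and 2 conclude. $\square$

**7.2. Corollary.** *For every odd prime $p$ and every $g\ge2$, there are infinitely many critical Klingen points at which $\mathcal E_g$ is smooth and $\kappa$ is étale.*

*Proof:* Choose a level one cuspidal eigenform $f$ of weight $k$ with $v_p(a_p)<(k-1)/2$. Such forms exist: the Coleman family through the critical Eisenstein series of weight 4 has slope 3.

Its $(2g-2)$-th symmetric power is cuspidal [NT2]. By Arthur's multiplicity formula [CL, Thm. 8.5.2], it is the standard transfer of a level one Siegel cusp form $F_0$ of genus $g-1$. Condition (H1) holds because $f$ has no complex multiplication. The Frobenius eigenvalues have distinct slopes. Ordering them by increasing slope gives the symmetric power of the non-critical refinement of $f$, so (H2) holds. Now apply Theorem 3. $\square$
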